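\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{The black soliton in a strip: uniqueness up to the critical width, and new solutions beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a strip of width $d$, solitonic vortices bifurcate from the black soliton of the Gross-Pitaevskii equation at $d=\sqrt2\pi$. We prove that for $d\le\sqrt2\pi$ the soliton is the only nonconstant stationary solution of finite energy, up to the invariances of the equation. No symmetry, minimality or closeness to the soliton is assumed. This settles a conjecture of Aftalion, Gravejat and Sandier. The proof is a maximum principle for a quotient of transverse averages, and it also gives the sharp threshold in circular and rectangular cylinders. For every $d>\sqrt2\pi$, we construct a solution which lies on none of the known branches. Near the critical width it consists of two distant vortices of the same degree, and it marks the energy level below which the soliton and the solitonic vortex are the only nonconstant solutions.
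\end{abstract}

\section{Introduction}

We consider the stationary Gross-Pitaevskii equation
\begin{equation}
\label{eq:GP}\tag{GP}
\Delta\Psi+\Psi\big(1-|\Psi|^2\big)=0
\end{equation}
in the strip $\R\times(0,d)$, with Neumann boundary conditions. Unless otherwise stated, a \emph{solution} is a complex-valued weak solution whose Ginzburg-Landau energy
$$
E(\Psi)=\frac12\int|\nabla\Psi|^2+\frac14\int\big(1-|\Psi|^2\big)^2
$$
is finite. The problem is invariant under translations in $x$ and constant phase shifts. For every width, it is solved by the constants of modulus one and by the black soliton
$$
S_0(x)=\tanh\Big(\frac{x}{\sqrt2}\Big).
$$

Aftalion, Gravejat and Sandier~\cite{AGS} proved that a branch of solutions $\Psi_{k,d}$ with $k$ vortices bifurcates from $S_0$ at each width $d_k=\sqrt2\pi k$. They also showed that, for $d$ near $d_k$, there are no solutions other than $S_0$, $\Psi_{k,d}$ and $\overline{\Psi}_{k,d}$ in a small neighbourhood of $S_0$ within the symmetry class
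\begin{equation}
\label{eq:sym}
\psi(-x,y)=-\overline{\psi(x,y)}.
\end{equation}
They conjectured that $S_0$ is the only nonconstant solution with symmetries for all widths up to $d_1$. Our purpose is to prove this conjecture, without symmetries, and to find out how much of the local uniqueness statement remains true globally when $d>d_1$.

\subsection{Physical motivation and earlier work}

A dark soliton imprinted on an elongated condensate persists in a narrow trap. In a wider one, it bends and decays into a solitonic vortex. This was analysed numerically in~\cite{BR} and observed in~\cite{Don,Ku}. Linear theory gives the width at which the soliton starts to bend. It does not tell whether vortex states of large amplitude already exist in narrower traps, nor whether all vortex states come from bending a single soliton.

Narrow and wide strips were studied by Aftalion and Sandier~\cite{AS}, who obtained the uniqueness of the soliton for sufficiently small widths. Aftalion and Nguyen~\cite{AN} then continued the branches $\Psi_{k,d}$ to all $d>d_k$. Their Theorem~1.1 concerns the minimization of $E$ among the maps in $S_0+H^1$ which satisfy~\eqref{eq:sym} and $\psi(x,d-y)=\overline{\psi(x,y)}$. In our notation it reads as follows. For $d\le d_1$, the only minimizer is $S_0$. For $d>d_1$, there are exactly two minimizers $\Psi_{1,d}$ and $\overline\Psi_{1,d}$, and
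\begin{equation}
\label{eq:AN}
E(\Psi_{1,d})<E(S_0),\qquad
\operatorname{sign}\operatorname{Re}\Psi_{1,d}=\operatorname{sign}x,\qquad
\operatorname{sign}\operatorname{Im}\Psi_{1,d}=\operatorname{sign}\Big(\frac d2-y\Big).
\end{equation}
For solutions which are not minimizers, they leave open whether the energy can be less than $E(S_0)$ when $d\le d_1$, or less than $E(\Psi_{1,d})$ when $d>d_1$ (see~\cite[Section~1.2.1]{AN}). For travelling waves, we refer to~\cite{dLGS} for minimizers and to~\cite{GP} for the local bifurcation.

\subsection{Main results}

Our first theorem gives all the solutions up to and including the critical width.

\begin{theorem}
\label{thm:rigid}
Let $0<d\le d_1=\sqrt2\pi$. Any solution to~\eqref{eq:GP} in $\R\times(0,d)$ is either a constant of modulus one, or equal to $e^{i\theta}S_0(x-x_0)$ for some real numbers $\theta$ and $x_0$.
\end{theorem}

The range of widths is optimal because of the solutions $\Psi_{1,d}$. One might expect that for larger widths the list is completed by the solutions $\Psi_{k,d}$ with $d_k<d$ and their conjugates, at least when $d\le d_2$. This is false for every $d>d_1$.

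\begin{theorem}
\label{thm:pair}
For every $d>d_1$, there exists a solution $\Phi_d$ to~\eqref{eq:GP} in $\R\times(0,d)$ such that
$$
\Phi_d(-x,y)=\Phi_d(x,d-y)=\overline{\Phi_d(x,y)},\qquad
\operatorname{sign}\operatorname{Im}\Phi_d=\operatorname{sign}\Big(x\Big(y-\frac d2\Big)\Big).
$$
It vanishes somewhere, it tends to $1$ as $x\to\pm\infty$, and $E(\Phi_d)<2E(S_0)$.

When $d$ is close to $d_1$, the function $\Phi_d$ has exactly two zeros $(\pm R_d,d/2)$, both of degree $+1$. As $d\searrow d_1$, we have
$$
R_d\to+\infty,\qquad \big\|\Phi_d-S_0(|x|-R_d)\big\|_{L^\infty}\to0,\qquad \frac{E(\Phi_d)}{E(S_0)}\to2.
$$
\end{theorem}

The functions $S_0$ and $\Psi_{k,d}$ have opposite limits at the two ends of the strip, so no invariance maps them to $\Phi_d$. Note that $i\Phi_d$ satisfies~\eqref{eq:sym}. Thus $d_1$ is also a point of bifurcation from infinity. Below the energy of this bifurcation, the local uniqueness statement of~\cite{AGS} does become global.

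\begin{theorem}
\label{thm:low}
For every $\eta\in(0,1)$, there exists $\delta>0$ with the following property. If $d_1<d<d_1+\delta$, the nonconstant solutions with $E(\Psi)\le(2-\eta)E(S_0)$ are exactly $S_0$, $\Psi_{1,d}$ and $\overline\Psi_{1,d}$, up to translation and phase shift. In particular, for these widths $\Psi_{1,d}$ has the least energy among all nonconstant solutions.
\end{theorem}

By Theorem~\ref{thm:pair}, one cannot take $\eta=0$.

We prove Theorem~\ref{thm:rigid} for more general cross-sections. Let $\omega\subset\R^n$ be a smooth bounded domain or a product of intervals. Denote by $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ its Neumann eigenvalues, and by $\phi_j$ corresponding real eigenfunctions, orthonormal for the measure $dy/|\omega|$.

\begin{theorem}
\label{thm:cyl}
Assume that
\begin{equation}
\label{eq:S}
\lambda_1\ge\frac12,\qquad\text{and}\qquad\sum_{0<\lambda_j<1}\phi_j(y)^2\le4\quad\text{for all }y\in\omega.
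\end{equation}
Then the conclusion of Theorem~\ref{thm:rigid} holds in $\R\times\omega$, with Neumann boundary conditions.
\end{theorem}

\begin{corollary}
\label{cor:3D}
Let $\omega$ be a disc or a rectangle. The black soliton is the only nonconstant solution in $\R\times\omega$, up to translation and phase shift, if and only if $\lambda_1\ge1/2$.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item Theorem~\ref{thm:rigid} answers the question of Aftalion and Nguyen for $d\le d_1$, and Theorem~\ref{thm:low} answers it for $d$ slightly larger than $d_1$. We do not know whether $\Psi_{1,d}$ has the least energy for all $d>d_1$.

\item We determine the number and the degrees of the zeros of $\Phi_d$ only for $d$ close to $d_1$. We do not claim that $\Phi_d$ is unique or continuous in $d$.

\item Condition~\eqref{eq:S} holds for any cross-section with $\lambda_1\ge1$. We do not know whether $\lambda_1\ge1/2$ alone is sufficient in general.

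\item The proof of Theorem~\ref{thm:rigid} applies without change to solutions which are periodic in $y$ with period at most $2d_1$.

\item For a scalar focusing equation on cylinders, rigidity up to the linear threshold was proved by Dolbeault, Esteban and Loss~\cite{DEL} with nonlinear flows. Our method is different.
\end{enumerate}
\end{remarks}

\section{Sketch of the proofs}
\label{sec:sketch}

In this section we state the intermediate lemmas and deduce the theorems from them.

\subsection{Rescaling and conserved quantities}

We divide lengths by $\sqrt2$, so that the equation becomes
\begin{equation}
\label{eq:u}
\Delta u+2\rho u=0,\qquad\rho:=1-|u|^2.
\end{equation}
The soliton is now $T(x)=\tanh x$, and we set $\chi(x)=1/\cosh x$. We centre the strip and write it as $\Omega_h=\R\times(-h,h)$, with
$$
h=\frac{d}{2\sqrt2},\qquad\kappa:=\frac{\pi}{2h}=\frac{d_1}{d}.
$$
The critical width corresponds to $h=\pi/2$. The energy of $u$ in a set $D\subset\Omega_h$ is
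$$
\boE(u;D)=\frac12\int_D\big(|\nabla u|^2+\rho^2\big),
$$
so that $\boE(T;\Omega_h)=8h/3$. We write $u=u_1+iu_2$, and $\bar pq=p\cdot q+i\,p\wedge q$ for $p,q\in\C$. The mean of a function $f$ over the cross-section is denoted by $\av f$. It is a function of $x$.

\begin{lemma}
\label{lem:basic}
Let $u$ be a solution to~\eqref{eq:u} in $\R\times\omega$.

\noindent $(i)$ The function $u$ is smooth up to the boundary, with bounded derivatives, and $|u|\le1$. Moreover $\rho$ and $\nabla u$ tend to $0$ uniformly as $|x|\to\infty$.

\noindent $(ii)$ For every $x\in\R$,
\begin{equation}
\label{eq:cons}
\av{|\partial_xu|^2}=\av{|\nabla_yu|^2}+\av{\rho^2},\qquad\av{u\wedge\partial_xu}=0.
\end{equation}

\noindent $(iii)$ If $u$ does not depend on $y$, it is a constant of modulus one or of the form $e^{i\theta}T(x-x_0)$.

\noindent $(iv)$ In a strip, any real-valued solution is independent of $y$, and any nonconstant solution has a zero in the closed strip.
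\end{lemma}

A solution in a strip extends by even reflections to an entire solution bounded by $1$. Its derivatives are therefore bounded by universal constants, and any sequence of such functions has a subsequence converging in $C^2_{\rm loc}(\R^2)$. We use this compactness without further comment.

\subsection{Proofs of Theorems~\ref{thm:rigid} and~\ref{thm:cyl}, and of Corollary~\ref{cor:3D}}

After rescaling, condition~\eqref{eq:S} reads
\begin{equation}
\label{eq:S2}
\lambda_1\ge1,\qquad\sum_{0<\lambda_j<2}\phi_j^2\le4.
\end{equation}
We split a solution and its density into means and oscillations,
$$
a=\av u,\qquad w=u-a,\qquad r=\av\rho,\qquad\sigma=\rho-r,
$$
and we introduce the functions of $x$
$$
W=\av{|w|^2},\quad Y=\av{|\nabla_yw|^2},\quad Z=Y-W,\quad V=\av{\sigma^2},\quad\Gamma=\av{\sigma|w|^2}.
$$
The assumption $\lambda_1\ge1$ gives $Z\ge0$. We have to show that $W\equiv0$.

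The idea is to compare $W$ with $r$. It is suggested by the dark-bright solitons of two-component condensates~\cite{BA}. For $\kappa<1$, they provide the $\R\times\C$-valued solutions $\big(T(\kappa x),\sqrt{1-\kappa^2}\,\chi(\kappa x)e^{i\kappa y}\big)$ of~\eqref{eq:u}. For these maps, $W/r$ is equal to the constant $\kappa^{-2}-1$, which vanishes exactly at the critical width. For a general solution, we look at a maximum point of $W/(r+\delta)$, and the two identities in~\eqref{eq:cons} give the following lower bound for the cubic term $\Gamma$.

\begin{lemma}
\label{lem:touch}
Assume that $\lambda_1\ge1$ and $W\not\equiv0$. There exist numbers $\eps$ and $\delta$, and a point $x_0$ at which
\begin{equation}
\label{eq:contact}
W=\eps(r+\delta),\qquad0<7\delta<\eps,\qquad r+\delta\le1,
\end{equation}
and
\begin{equation}
\label{eq:lower}
\Gamma\ge(1+2\eps)Z+(1+3\eps)V+(\eps-\delta)W.
\end{equation}
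\end{lemma}

The opposite inequality only involves the cross-section.

\begin{lemma}
\label{lem:upper}
Assume~\eqref{eq:S2}. At any point where~\eqref{eq:contact} holds, we have
$$
\Gamma<(1+2\eps)Z+(1+3\eps)V+(\eps-\delta)W.
$$
\end{lemma}

The two lemmas force $W\equiv0$, and Theorem~\ref{thm:cyl} follows from Lemma~\ref{lem:basic}$(iii)$.

We now check~\eqref{eq:S}, in the original variables. For $\omega=(0,d)$ with $d\le d_1$, the eigenvalues are $\pi^2j^2/d^2\ge j^2/2$. Only $\phi_1=\sqrt2\cos(\pi y/d)$ can occur in the sum, which is at most $2$. This proves Theorem~\ref{thm:rigid}.

For a rectangle, $\lambda_1\ge1/2$ means that both sides are at most $d_1$. Only the first cosine in each variable can occur, and the sum is at most $4$. For a disc of radius $R$, the eigenvalue $\lambda_1=j^2/R^2$ is double, where $j=1.841\ldots$ is the first positive zero of $J_1'$. The next eigenvalue is $(3.054\ldots)^2/R^2>2\lambda_1$. When $\lambda_1\ge1/2$, the sum is therefore at most
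$$
\phi_1(y)^2+\phi_2(y)^2=\frac{2J_1(j|y|/R)^2}{(1-j^{-2})J_1(j)^2}\le\frac{2}{1-j^{-2}}<3.
$$
Conversely, when $\lambda_1<1/2$, a solution depending on $y$ is given by $\Psi_{1,d}$ for a rectangle, and by~\cite[Theorem~1.5]{AN} for a disc. This proves Corollary~\ref{cor:3D}. \qed

\subsection{Construction of the solutions $\Phi_d$}

Fix $h>\pi/2$, so that $\kappa<1$. Let $\Sigma=\R\times(0,h)$ and $e_0=\boE(T;\Sigma)=4h/3$. We first solve the equation in the rectangles $D_L=(0,L)\times(0,h)$, in the space
$$
\boH_L=\big\{u\in H^1(D_L,\C)\text{ s.t. }u_2=0\text{ on }\{x=0\}\cup\{y=0\}\big\}.
$$
Approximation by mountain pass solutions in bounded domains is also used in~\cite{AN}, in another symmetry class. Here the pass separates the constants $1$ and $-1$.

\begin{lemma}
\label{lem:MP}
There exists $\eta_0>0$ such that, for every $L>0$, the functional $\boE(\cdot\,;D_L)$ has a critical point $u^L\in\boH_L$ with $u_2^L\ge0$, $|u^L|\le1$, and
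$$
0<\boE(u^L;D_L)\le e_0-\eta_0.
$$
\end{lemma}

We extend $u^L$ by reflection and conjugation across $\{x=0\}$ and $\{y=0\}$, and by even reflection across $\{x=L\}$ and $\{y=h\}$. Repeating these reflections gives a periodic entire solution of~\eqref{eq:u}. The difficulty is that its vortices could escape to infinity with $L$. We rule this out through the sign of the Hamiltonian in the $x$ variable. It is nonpositive because of the Neumann condition at $x=L$, whereas the repulsion between a distant vortex and its image across $\{x=0\}$ would make it positive.

\begin{lemma}
\label{lem:escape}
There is no sequence $L\to\infty$ along which $u^L$ converges locally uniformly to a constant.
\end{lemma}

\subsection{End of the proof of Theorem~\ref{thm:pair}}

Let $u$ be the limit of $u^L$ along a sequence $L\to\infty$. It is a nonconstant solution in $\Omega_h$ such that
$$
u(-x,y)=u(x,-y)=\overline{u(x,y)},\qquad\boE(u;\Omega_h)\le4(e_0-\eta_0)<2\boE(T;\Omega_h),
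$$
and $u_2\ge0$ for $x>0$ and $0<y\le h$. Since $u_1$ is even in $x$, the function $u$ is not a soliton. By Lemma~\ref{lem:basic}, it has a zero and it is not real-valued. The strong maximum principle then gives $u_2>0$ for $x>0$ and $0<y\le h$. As $|x|\to\infty$, we have $|u_2|\le h\sup_y|\partial_yu|\to0$ and $|u|\to1$. Changing the sign of $u_1$ if necessary, we obtain $u\to1$ at both ends. Scaling back defines $\Phi_d$.

Consider now such solutions $u^n$ for a sequence $h_n\searrow\pi/2$, and let $(R_n,y_n)$ be a zero of $u^n$ with $R_n\ge0$. Any limit of $u^n(R_n+\cdot,\cdot)$ is a solution in $\Omega_{\pi/2}$, which is real on $\{y=0\}$ and has a zero on $\{x=0\}$. By Theorem~\ref{thm:rigid}, it is equal to $\pm T$. Since $u_1^n$ is even in $x$, it follows that $R_n\to\infty$.

The energy of $u^n$ in $\{x>0,\ 0<y<h_n\}$ is less than $4h_n/3$, and in the limit all of it is carried by this soliton. This gives the limit of the energy. It also shows that, if $x_n\ge0$ and $|x_n-R_n|\to\infty$, every limit of $u^n(x_n+\cdot,\cdot)$ is equal to $\pm1$. Therefore $|u_1^n|-|T(x-R_n)|$ and $u_2^n$ tend to $0$ uniformly in $\{x\ge0\}$. For large $n$, the function $u_1^n$ thus has a constant sign in each of the sets $\{0\le x\le R_n-1\}$ and $\{x\ge R_n+1\}$. Since $u^n\to1$ as $x\to+\infty$, the local limit is $+T$, and $u^n-T(x-R_n)\to0$ uniformly in $\{x\ge0\}$.

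For large $n$, the zeros of $u^n$ in $\{x\ge0\}$ lie in $\{|x-R_n|\le1\}$, and then on the axis $\{y=0\}$ by the sign of $u_2^n$. Since $\partial_xu_1^n>0$ on this segment, $(R_n,0)$ is the only one. At this point $\partial_xu_2^n=0$, and $\partial_yu_2^n>0$ by the Hopf lemma. The Jacobian is positive, so the degree is $+1$. The symmetry $u^n(-x,y)=\overline{u^n(x,y)}$ reverses the orientation both in the strip and in $\C$, so the zero $(-R_n,0)$ has the same degree. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

Theorem~\ref{thm:rigid} implies that, near the critical width, a nonconstant solution with energy below that of two solitons is close to one soliton. We show that it then has the symmetries and the signs of a solitonic vortex. This requires a uniform decay estimate.

\begin{lemma}
\label{lem:decay}
Let $\pi/2\le h\le2$, and let $u$ be a solution in $\Omega_h$ with $\rho\le1/8$ for $|x|\ge R$. Then $\rho\le Ce^{-|x|/24}$, where $C$ only depends on $R$ and on an upper bound for the energy of $u$.
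\end{lemma}

\begin{lemma}
\label{lem:sym}
Let $h_n\searrow\pi/2$, and let $u^n$ be nonconstant solutions in $\Omega_{h_n}$ with $\limsup\boE(u^n;\Omega_{h_n})<8\pi/3$. Up to a subsequence, translations, phase shifts and conjugation, $u^n$ is either real-valued or satisfies
\begin{equation}
\label{eq:signs}
\operatorname{sign}u_1=\operatorname{sign}x,\qquad\operatorname{sign}u_2=\operatorname{sign}y.
\end{equation}
\end{lemma}

The last ingredient is essentially contained in~\cite{AN}, and goes back to the argument of Brezis and Oswald~\cite{BO}. We include its short proof.

\begin{lemma}
\label{lem:uniq}
For $\pi/2\le h\le2$, at most one solution in $\Omega_h$ satisfies~\eqref{eq:signs}.
\end{lemma}

The three functions in Theorem~\ref{thm:low} satisfy the energy bound by~\eqref{eq:AN}. If the theorem were false, there would be a sequence as in Lemma~\ref{lem:sym}, none of whose terms comes from $S_0$, $\Psi_{1,d}$ or $\overline\Psi_{1,d}$. But a real-valued term is a soliton by Lemma~\ref{lem:basic}. A term satisfying~\eqref{eq:signs} is the rescaled function $\overline\Psi_{1,d}$, by~\eqref{eq:AN} and Lemma~\ref{lem:uniq}. This contradiction proves the theorem. \qed

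\subsection{Outline of the paper}

Section~\ref{sec:av} contains the proofs of Lemmas~\ref{lem:basic},~\ref{lem:touch} and~\ref{lem:upper}, which complete the rigidity results. Lemmas~\ref{lem:MP} and~\ref{lem:escape} are proved in Section~\ref{sec:MP}, and Lemmas~\ref{lem:decay},~\ref{lem:sym} and~\ref{lem:uniq} in Section~\ref{sec:near}.

\section{Analysis of the transverse averages}
\label{sec:av}

\subsection{Proof of Lemma~\ref{lem:basic}}

The function $\xi=(|u|-1)_+\,u/|u|$ belongs to $H^1\cap L^4$ because the energy is finite, and $\nabla u\cdot\nabla\xi\ge0$. Testing the equation with $\xi$ gives $\int\rho|u|(|u|-1)_+\ge0$, so that $|u|\le1$. Smoothness and the bounds on the derivatives follow from elliptic regularity, after reflection when $\omega$ is a product of intervals. The functions $\rho$ and $\nabla u$ are Lipschitz and square integrable, so they tend to $0$ at infinity. This proves $(i)$.

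Integrating by parts in $y$, we compute
$$
\av{|\partial_xu|^2-|\nabla_yu|^2-\rho^2}'=2\av{\partial_xu\cdot(\Delta u+2\rho u)}=0,\qquad
\av{u\wedge\partial_xu}'=\av{u\wedge\Delta u}=0.
$$
Both quantities vanish at infinity, which gives $(ii)$.

If $u=u(x)$, then $u\wedge u'=0$, so that $u(0)$ and $u'(0)$ lie on a line $e^{i\theta}\R$. As $u$ solves a linear equation with real coefficients, $u=e^{i\theta}b$ with $b$ real-valued. By~\eqref{eq:cons}, $|b'|=1-b^2$. Hence $b$ has the same Cauchy data at $0$ as $\pm1$ or as one of the functions $\pm T(x-x_0)$, and $(iii)$ follows.

A real-valued solution in a strip extends to a bounded entire solution. The gradient estimate of Modica~\cite{Mod} states that such a solution satisfies $|\nabla u|^2\le\rho^2$. Together with~\eqref{eq:cons}, this gives $\partial_yu=0$.

Finally, assume that a solution has no zero in the closed strip. Then $u=|u|e^{i\varphi}$ with $\operatorname{div}(|u|^2\nabla\varphi)=0$, and $\av{|u|^2\partial_x\varphi}=0$ by~\eqref{eq:cons}. Hence
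$$
\int_{-M}^M\av{|u|^2|\nabla\varphi|^2}\,dx=\Big[\big\langle|u|^2\,\partial_x\varphi\,(\varphi-\av\varphi)\big\rangle\Big]_{-M}^M\to0,
$$
as $M\to\infty$. The phase is constant, so $u$ is real-valued up to a phase shift. Since it does not vanish, it is constant by what precedes. \qed

\subsection{Proof of Lemma~\ref{lem:touch}}

We set $A=|a|^2$, $P=|a'|^2$ and $Q=\av{|\partial_xw|^2}$. By definition and by~\eqref{eq:cons}, we have
\begin{equation}
\label{eq:alg}
A+W+r=1,\qquad P+Q=r^2+Y+V,\qquad a\wedge a'=-\av{w\wedge\partial_xw}.
\end{equation}

\begin{step}
The functions $r$ and $W$ satisfy
\begin{align}
\tfrac12r''&=2r-3r^2-2Y-3V,\label{eq:r}\\
\tfrac12W''&=Q+Y-2rW+V-\Gamma.\label{eq:W}
\end{align}
\end{step}

Equation~\eqref{eq:u} gives
$$
-\tfrac12r''=\tfrac12\av{|u|^2}''=P+Q+Y-2\av{\rho(1-\rho)}.
$$
Since $\av{\rho^2}=r^2+V$, identity~\eqref{eq:r} follows from~\eqref{eq:alg}. It extends the classical equation for the density of a one-dimensional solution, which is also used in~\cite{AGS}. Next, since $\av w=0$,
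$$
\tfrac12W''=Q+\av{w\cdot\partial_{xx}u}=Q+Y-2rW-2\av{\sigma\,u\cdot w}.
$$
We have $2u\cdot w=|u|^2-A+|w|^2$, $\av\sigma=0$ and $\av{\sigma|u|^2}=-V$. Hence $2\av{\sigma\,u\cdot w}=\Gamma-V$, which gives~\eqref{eq:W}.

\begin{step}
Choice of $\delta$, $\eps$ and $x_0$.
\end{step}

Since $W\le Y\to0$ at infinity, $W$ has a maximum $m\in(0,1]$. Let $\delta=m/15$. Since $0\le r\le1$, the function $W/(r+\delta)$ reaches its maximum $\eps$ at some point $x_0$, and $\eps\ge m/2>7\delta$. From now on, all functions are evaluated at $x_0$, and we write $s=r+\delta$. The function $W-\eps(r+\delta)$ is nonpositive and vanishes at $x_0$, so that
\begin{equation}
\label{eq:max}
W=\eps s,\qquad W'=\eps r',\qquad W''\le\eps r''.
\end{equation}
The inequality $W+r\le1$ reads $(1+\eps)s\le1+\delta$. Hence $s\le1$, and~\eqref{eq:contact} holds.

We insert~\eqref{eq:r} and~\eqref{eq:W} into $W''\le\eps r''$, and use $Y=W+Z$ and $W=\eps s$. This gives
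$$
Q+(1+2\eps)Z+(1+3\eps)V-\Gamma\le\eps\big(2r-3r^2-2W-s+2rs\big).
$$
Since $s=r+\delta$ and $r-r^2=r(A+W)$, this is the same as
\begin{equation}
\label{eq:key}
Q+(1+2\eps)Z+(1+3\eps)V-\Gamma\le\eps\big(rA-(2-r)W-(1-2r)\delta\big).
\end{equation}

\begin{step}
At the point $x_0$, we have
\begin{equation}
\label{eq:Q}
Q\ge\eps\big(rA-(1-r)(W+\delta)\big).
\end{equation}
\end{step}

We compare the complex numbers
$$
\bar aa'=\tfrac12A'+i\,a\wedge a',\qquad\av{\bar w\,\partial_xw}=\tfrac12W'+i\av{w\wedge\partial_xw}.
$$
Their imaginary parts are opposite by~\eqref{eq:alg}, while $A'=-(1+1/\eps)W'$ by~\eqref{eq:alg} and~\eqref{eq:max}. The Cauchy-Schwarz inequality then yields
$$
AP=|\bar aa'|^2\le\Big(1+\frac1\eps\Big)^2WQ=\frac{(1+\eps)^2s}{\eps}\,Q.
$$
Thus $\eps A(P+Q)\le NQ$, where
$$
N:=\eps A+(1+\eps)^2s=\eps(1+\delta)+s+W>r.
$$
Since $Z\ge0$, we have $P+Q\ge r^2+W$ by~\eqref{eq:alg}. Moreover
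$$
r^2+W-rN=\eps\delta(1-r)-r(W+\delta)\ge-N(W+\delta).
$$
It follows that $Q\ge\eps A(r-W-\delta)$, and~\eqref{eq:Q} holds because $A\le1-r$.

\begin{step}
Conclusion.
\end{step}

Subtracting~\eqref{eq:Q} from~\eqref{eq:key}, we obtain
$$
(1+2\eps)Z+(1+3\eps)V-\Gamma\le\eps(r\delta-W).
$$
Since $\eps r\le W$, the right-hand side is at most $-(\eps-\delta)W$. This is~\eqref{eq:lower}. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Let again $s=r+\delta$, so that $0<W=\eps s\le\eps$. We decompose $w=f+g$, where $f$ is the projection of $w$ on the eigenfunctions with $0<\lambda_j<2$. We set $F=\av{|f|^2}\le W$ and $G=\av{|g|^2}$. By~\eqref{eq:S2} and the Cauchy-Schwarz inequality,
$$
G\le Z,\qquad|f|^2\le4F,\qquad\av{(|f|^2-F)^2}\le3F^2.
$$
Since $\av\sigma=0$ and $\sigma\le1-r$, we deduce that
$$
\Gamma=\av{\sigma(|f|^2-F)}+2\av{\sigma\,f\cdot g}+\av{\sigma|g|^2}\le\sqrt{3V}\,W+4\sqrt{WVG}+(1-r)G.
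$$
We bound the first two terms by
$$
\sqrt{3V}\,W\le\frac78V+\frac67W^2,\qquad4\sqrt{WVG}\le\frac{4W}{s+\eps}V+(s+\eps)G.
$$
Using $s\le1$, we have
$$
\frac{4W}{s+\eps}=\frac{4\eps s}{s+\eps}\le\frac{4\eps}{1+\eps}\le\frac18+3\eps,
$$
where the last inequality amounts to $24\eps^2-7\eps+1\ge0$. We also have $1-r+s+\eps=1+\delta+\eps\le1+2\eps$. Therefore
$$
\Gamma\le(1+2\eps)Z+(1+3\eps)V+\frac67\eps W,
$$
and $6\eps/7<\eps-\delta$ by~\eqref{eq:contact}. \qed

\section{Mountain pass argument}
\label{sec:MP}

\subsection{Proof of Lemma~\ref{lem:MP}}

To obtain the sign of $u_2$, we use the $C^1$ functional on $\boH_L$
$$
I(u)=\frac12\int_{D_L}\Big(|\nabla u|^2+\big(1-u_1^2-(u_2^+)^2\big)^2\Big).
$$
Testing its Euler-Lagrange equation with $iu_2^-$ shows that its critical points satisfy $u_2\ge0$. They are therefore critical points of $\boE(\cdot\,;D_L)$, with the same energy, and they satisfy $|u|\le1$ as in Lemma~\ref{lem:basic}.

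The functional $I$ is coercive, by the Poincar\'e inequality for $u_2$. It satisfies the Palais-Smale condition because $H^1(D_L)$ embeds compactly in $L^4(D_L)$. We have $I(\pm1)=0$, and
$$
I(1+v)=\frac12\int_{D_L}\big(|\nabla v|^2+4v_1^2\big)+O\big(\|v\|_{H^1}^3\big),
$$
where the quadratic part is coercive on $\boH_L$. By the mountain pass theorem~\cite{AR}, it is enough to join $1$ to $-1$ by a path on which $I\le e_0-\eta_0$, with $\eta_0>0$ independent of $L$.

Since $-\chi''-2\chi^2\chi=-\chi$ and $\kappa<1$, truncating $\chi$ gives a nonnegative function $\zeta\in C_c^\infty((-M,M))$ such that
$$
c_1:=-\frac h4\int_\R\big((\zeta')^2+(\kappa^2-2\chi^2)\zeta^2\big)>0.
$$
For some $c_2>0$ and all $\nu\ge0$, we have
$$
\boE\big(T+i\nu\zeta\sin(\kappa y);\Sigma\big)=e_0-c_1\nu^2+c_2\nu^4.
$$
Fix $\mu>0$ with $c_2\mu^2<c_1$, and a continuous function $\nu:\R\to[0,\mu]$ equal to $0$ for $t\le M$ and to $\mu$ for $t\ge M+1$. The functions
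$$
\gamma_t(x,y)=T(x-t)+i\,\nu(t)\,\zeta(x-t)\sin(\kappa y),\qquad-\infty\le t\le+\infty,
$$
form a continuous path from $1$ to $-1$ in $\boH_L$. For $t\ge M+1$, we have $I(\gamma_t)\le e_0-c_1\mu^2+c_2\mu^4<e_0$. For $t\le M+1$, the energy of $\gamma_t$ in $\Sigma$ is at most $e_0$, and $\gamma_t=T(x-t)$ for $x<0$. Hence
$$
I(\gamma_t)\le e_0-\boE\big(T;\Sigma\cap\{x<-M-1\}\big).
$$
Both bounds are independent of $L$. \qed

\subsection{Proof of Lemma~\ref{lem:escape}}

Assume that $u^L$ converges locally uniformly to a constant. This constant is real and has finite energy. Changing the sign of $u_1^L$ if necessary, we may assume that it is $1$. Below, $c$ and $C$ denote positive numbers independent of $L$, and we often omit the superscript $L$.

The function $u_1^L$ is not everywhere positive in $\overline{D_L}$. Otherwise, the identity $\int_{D_L}\rho u_1=0$, obtained by integrating its equation, would give $\rho\equiv0$. The function $u^L$ would then be constant, with zero energy. Set $\beta=\kappa^2/20$. We can thus define $R=R_L$ as the smallest $x\in[0,L]$ such that
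$$
\max_{0\le y\le h}|u^L(x,y)-1|\ge\beta.
$$
By our assumption, $R_L\to\infty$.

\setcounter{step}{0}
\begin{step}
Along a subsequence, we have
\begin{equation}
\label{eq:low-u2}
\int_0^h(\partial_xu_2)^2(0,y)\,dy\ge c\,e^{-2\kappa R}.
\end{equation}
\end{step}

Up to a subsequence, the translates $u^L(R_L+\cdot,\cdot)$ converge to a function $U$. In $(0,2L)\times(0,h)$, the energy of $u^L$ is at most $2e_0$, and $u_2^L\ge0$. Hence $U$ is a solution in $\Omega_h$, which is real on $\{y=0\}$ and satisfies $U_2\ge0$ in $\Sigma$. It is not constant, since $\max_y|U(0,y)-1|=\beta\in(0,1)$.

We may assume that $L-R_L$ tends either to $+\infty$ or to a finite number $x_1$. In the first case, $\boE(U;\Sigma)\le e_0-\eta_0$. In the second one, $U$ is even with respect to $x=x_1$. In both cases $U$ is not a soliton, so it is not real-valued by Lemma~\ref{lem:basic}. The strong maximum principle gives $U_2>0$ in $\Sigma$. As a consequence, the function
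$$
b(x)=\int_0^hu_2(x,y)\sin(\kappa y)\,dy
$$
satisfies $b(R)\ge c$ for large $L$. On the other hand, $b(0)=0$ and
$$
b''-\kappa^2b=-2\int_0^h\rho\,u_2\sin(\kappa y)\,dy\le0\quad\text{on }[0,L].
$$
The variation of constants formula gives $b(R)\le b'(0)\sinh(\kappa R)/\kappa$. Hence $b'(0)\ge c\,e^{-\kappa R}$, and~\eqref{eq:low-u2} follows from the Cauchy-Schwarz inequality.

\begin{step}
On the line $\{x=0\}$, we have
\begin{equation}
\label{eq:up-u1}
\rho+|\partial_yu_1|\le C\,e^{-3\kappa R/2}.
\end{equation}
\end{step}

Let $\alpha=3\kappa/4$ and $\kappa'=7\kappa/8$. In the rectangle $[0,R]\times[0,2h]$, we have $2\rho\le4\beta<\kappa'^2-\alpha^2$. The function $p=e^{\alpha(x-R)}\cos(\kappa'(y-h))$ is positive there, and $-\Delta p>2\rho p$. Hence $u_2/p$ has no positive interior maximum. Since $u_2$ vanishes on three sides of the rectangle and is at most $1$ on the side $\{x=R\}$, we obtain
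$$
|u_2|\le C\,e^{-\alpha(R-|x|)}\quad\text{for }|x|\le R.
$$
The function $v=1-u_1$ is periodic in $y$. For $|x|\le R$, it takes values in $[0,\beta]$ and solves
\begin{equation}
\label{eq:v}
-\Delta v+2u_1(1+u_1)v=2u_1u_2^2.
\end{equation}
Here $2u_1(1+u_1)\ge3$, while $4\alpha^2<9/4$. For $C$ large enough, $Ce^{-2\alpha R}\cosh(2\alpha x)$ is therefore a supersolution, and it is larger than $v$ on $\{|x|=R\}$. It follows that $v\le Ce^{-2\alpha R}$ for $|x|\le1$. By~\eqref{eq:v}, the same bound holds for $|\Delta v|$, and then for $|\nabla v|$ on $\{x=0\}$ by interior estimates. Since $\rho\le2v$, this proves~\eqref{eq:up-u1}.

\begin{step}
Conclusion.
\end{step}

As in Lemma~\ref{lem:basic}, the quantity
$$
H=\int_0^h\big(|\partial_xu|^2-|\partial_yu|^2-\rho^2\big)\,dy
$$
does not depend on $x$. The boundary terms vanish because $\partial_xu\cdot\partial_yu=0$ for $y\in\{0,h\}$. At $x=L$, we have $\partial_xu=0$, so that $H\le0$. At $x=0$, we have $u_2=\partial_xu_1=0$, so that~\eqref{eq:low-u2} and~\eqref{eq:up-u1} give
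$$
H\ge c\,e^{-2\kappa R}-C\,e^{-3\kappa R}>0,
$$
for large $L$. This is a contradiction. \qed

\section{Analysis near the critical width}
\label{sec:near}

Let $u$ and $v$ be two solutions in $\Omega_h$, with $\rho_u=1-|u|^2$ and $\rho_v=1-|v|^2$. Their difference $z=u-v$ solves
\begin{equation}
\label{eq:z}
-\Delta z=(\rho_u+\rho_v)z-\big((u+v)\cdot z\big)(u+v).
\end{equation}
Since $z$ is bounded and $\nabla z\to0$ at infinity, multiplying by $z$ gives
\begin{equation}
\label{eq:zint}
\int_{\Omega_h}\Big(|\nabla z|^2+(\rho_u-\rho_v)^2\Big)=\int_{\Omega_h}(\rho_u+\rho_v)|z|^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:decay}}

By symmetry, it is enough to consider $x\ge R$. We use the notation of Section~\ref{sec:av}; identity~\eqref{eq:W} holds for any width. Set
$$
e=\av{|\nabla u|^2+\rho^2}=2Y+2\av{\rho^2},\qquad\tau(x)=\int_x^{\infty}e.
$$
We have $W\le2Y$ because $h\le2$, and $\Gamma\le(1/8-r)W$. Hence~\eqref{eq:W} gives $W''\ge2Y-W/2\ge Y$, so that
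$$
\int_x^\infty Y\le-W'(x)\le W(x)+Q(x)\le2e(x).
$$
Next we multiply the equation $-\Delta\rho+4(1-\rho)\rho=2|\nabla u|^2$ by $\rho$. Since $|\rho\,\partial_x\rho|\le\rho^2+|\partial_xu|^2$, we obtain
$$
\frac72\int_x^\infty\av{\rho^2}\le e(x)+\frac14\tau(x).
$$
These two estimates give $\tau\le\frac{32}7e+\frac17\tau$. Hence $\tau\le6e=-6\tau'$, and $\tau(x)\le\tau(R)e^{-(x-R)/6}$. Finally, $\rho$ has a universal Lipschitz bound, so that $\rho(x,y)^4\le C\tau(x)$. \qed

\subsection{Proof of Lemma~\ref{lem:sym}}

We pass to subsequences without relabelling, and we write $\rho^n=1-|u^n|^2$.

\setcounter{step}{0}
\begin{step}
After translations and phase shifts, $u^n\to T$ in $C^2_{\rm loc}$. Moreover $\rho^n-\chi^2$ and $\partial_yu^n$ tend to $0$ uniformly, and
\begin{equation}
\label{eq:norm}
\rho^n\le Ce^{-|x|/24},\qquad\av{u_1^n}(0)=0,\qquad\av{\partial_xu_2^n}(0)=0.
\end{equation}
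\end{step}

By Lemma~\ref{lem:basic}, we may assume that $u^n$ has a zero on $\{x=0\}$. By Theorem~\ref{thm:rigid}, its limit is $T$ up to a phase shift, and its energy is $4\pi/3$. If $|x_n|\to\infty$, any limit of $u^n(x_n+\cdot,\cdot)$ has energy less than $4\pi/3$, so it is a constant of modulus one, again by Theorem~\ref{thm:rigid}. This proves the uniform convergences, and Lemma~\ref{lem:decay} gives the bound on $\rho^n$.

The means $a^n=\av{u^n}$ converge to $T$ in $C^2_{\rm loc}$. Hence $a^n\cdot(a^n)'$ vanishes at a point which tends to $0$. We move this point to the origin, and we make $(a^n)'(0)$ real and positive by a phase shift which tends to $0$. This gives~\eqref{eq:norm}.

We shall use the following consequence of~\eqref{eq:norm}. Consider functions $f^n$ on $\Omega_{h_n}$ such that
\begin{equation}
\label{eq:unit}
\int_{\Omega_{h_n}}|\nabla f^n|^2+\int_{\Omega_{h_n}\cap\{|x|<1\}}|f^n|^2=1.
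\end{equation}
Then $\av{|f^n|^2}\le C(1+|x|)$, and $f^n$ converges weakly in $H^1_{\rm loc}$ to a function $f$ with $\nabla f\in L^2(\Omega_{\pi/2})$. By the Rellich theorem and the bound on $\rho^n$,
\begin{equation}
\label{eq:compact}
\int_{\Omega_{h_n}}\rho^n|f^n|^2\to\int_{\Omega_{\pi/2}}\chi^2|f|^2.
\end{equation}
The same holds with $\rho^n(-x,y)$ or $\rho^n(x,-y)$ in place of $\rho^n$.

\begin{step}
For large $n$, we have $u^n(x,y)=-\overline{u^n(-x,y)}=\overline{u^n(x,-y)}$.
\end{step}

Let $v^n$ be one of the two reflected functions. It is a solution, and it converges locally to $T$. Assume that $v^n\ne u^n$ along a subsequence, and let $f^n$ be the positive multiple of $u^n-v^n$ which satisfies~\eqref{eq:unit}. Its limit $f$ is not zero. Otherwise,~\eqref{eq:zint} and~\eqref{eq:compact} would give $\nabla f^n\to0$ in $L^2$, in contradiction with~\eqref{eq:unit}. By~\eqref{eq:z} and elliptic estimates, the convergence holds in $C^1_{\rm loc}$, and
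$$
-\Delta f_1+(4-6\chi^2)f_1=0,\qquad-\Delta f_2-2\chi^2f_2=0\quad\text{in }\Omega_{\pi/2},
$$
with Neumann boundary conditions.

We expand $f$ in the functions $\cos(m(y+\pi/2))$, $m\ge0$. The coefficients with $m\ge1$ are in $H^1(\R)$, and the coefficient with $m=0$ has its derivative in $L^2(\R)$. The operator $-\partial_x^2+4-6\chi^2$ is nonnegative and annihilates $T'$, while a second solution of the corresponding equation grows exponentially. The operator $-\partial_x^2-2\chi^2$ has lowest eigenvalue $-1$, with eigenfunction $\chi$. It annihilates $T$ and $xT-1$, and the derivative of the latter is not in $L^2(\R)$. Therefore
$$
f=\alpha_1T'+i\alpha_2T+i\alpha_3\,\chi\sin y,
$$
for some real numbers $\alpha_1$, $\alpha_2$ and $\alpha_3$. For both reflections,~\eqref{eq:norm} gives $\av{f_1}(0)=\av{\partial_xf_2}(0)=0$, so that $\alpha_1=\alpha_2=0$. The function $f_2$ is odd in $x$ for the first reflection, and even in $y$ for the second one, so that $\alpha_3=0$. This is a contradiction.

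\begin{step}
Conclusion.
\end{step}

Since $u_2^n$ is odd in $y$ and $\partial_yu^n\to0$ uniformly, $u_2^n$ tends to $0$ uniformly. Hence $(u_1^n)^2-T^2\to0$ uniformly. Moreover $u_1^n$ is odd in $x$ and converges to $T$ in $C^1_{\rm loc}$. For large $n$, it therefore has the sign of $x$.

Assume next that $u_2^n$ changes sign in $\{0<y<h_n\}$ along a subsequence. Consider its positive and negative parts in this set, extended by zero for $y<0$, and let $f^{n}_\pm$ be their positive multiples which satisfy~\eqref{eq:unit}. The equation gives
$$
\int|\nabla f^n_\pm|^2=2\int\rho^n(f^n_\pm)^2.
$$
By~\eqref{eq:compact}, their limits $f_\pm$ are not zero. They vanish for $y\le0$, so they belong to $H^1$, and
$$
f_+f_-=0,\qquad\int|\nabla f_\pm|^2\le2\int\chi^2f_\pm^2.
$$
But the lowest eigenvalue of $-\Delta-2\chi^2$ in $\R\times(0,\pi/2)$, with a Dirichlet condition on $\{y=0\}$ and a Neumann condition on $\{y=\pi/2\}$, is $0$, and its eigenspace is spanned by $\chi\sin y$. Hence both $f_+$ and $f_-$ are positive for $y>0$, which is absurd.

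Up to conjugation, we thus have $u_2^n\ge0$ for $0<y<h_n$. By oddness and the strong maximum principle, either $u_2^n\equiv0$, or $u_2^n$ has the sign of $y$. \qed

\subsection{Proof of Lemma~\ref{lem:uniq}}

Let $u$ and $v$ satisfy~\eqref{eq:signs}, and set $z=u-v$. The functions $\rho_u$ and $\rho_v$ are integrable by Lemma~\ref{lem:decay}. For $j\in\{1,2\}$, the function $z_j$ vanishes on the nodal line of $u_j$, where $\nabla u_j\ne0$ by the Hopf lemma. Hence $z_j/u_j$ is smooth. Let $\zeta$ be a smooth cut-off function equal to $1$ near $0$, and set $f=\zeta(x/M)z_j$. Since $-\Delta u_j=2\rho_uu_j$, integrating by parts gives the Picone identity
$$
q_u(f):=\int_{\Omega_h}\big(|\nabla f|^2-2\rho_uf^2\big)=\int_{\Omega_h}u_j^2\,\Big|\nabla\Big(\frac f{u_j}\Big)\Big|^2.
$$
As $z_j$ is bounded, we can let $M\to\infty$ to obtain $q_u(z_j)\ge\int u_j^2|\nabla(z_j/u_j)|^2$. In the same way, $q_v(z_j)\ge0$. On the other hand,~\eqref{eq:zint} reads
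$$
\sum_{j=1}^2\big(q_u(z_j)+q_v(z_j)\big)+2\int_{\Omega_h}(\rho_u-\rho_v)^2=0.
$$
Therefore $|u|=|v|$, and $v_j=c_ju_j$ for some positive numbers $c_j$. Comparing the moduli on $\{y=0\}$ and on $\{x=0\}$ gives $c_1=c_2=1$. \qed

\end{document}
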